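\documentclass[12pt]{amsart}
\usepackage{amssymb,mathrsfs,enumerate}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}

\newcommand{\bA}{\mathbf A}
\newcommand{\bC}{\mathbf C}
\newcommand{\bQ}{\mathbf Q}
\newcommand{\bZ}{\mathbf Z}
\newcommand{\Gm}{\mathbf G_{\mathrm m}}
\newcommand{\cH}{\mathcal H}
\newcommand{\cO}{\mathcal O}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\sH}{\mathscr H}
\newcommand{\Ka}{K^{\mathrm a}}
\newcommand{\an}{\mathrm{an}}
\newcommand{\dr}{\mathrm{dR}}
\newcommand{\rig}{\mathrm{rig}}
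\newcommand{\rd}{\mathrm d}
\DeclareMathOperator{\dlog}{dlog}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\DA}{DA}

\begin{document}

\title[Weight decomposition over arbitrary fields]{Weight decomposition of de Rham cohomology sheaves over arbitrary non-Archimedean fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the de Rham cohomology sheaves of smooth analytic spaces have a functorial weight decomposition over every non-Archimedean field of characteristic zero. Liu proved this for fields embeddable into $\bC_p$. If the residue field is algebraic over a finite field, the decomposition is canonical and settles a question of Berkovich, as Liu expected. In general the weight filtration is canonical, but no splitting of it commutes with all base changes. The proof rests on a formula for the stalks in terms of the rigid cohomology of residue fields.
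\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Consider a smooth Berkovich space $X$ over a field $K$ of characteristic zero that is complete for a nontrivial non-Archimedean absolute value. The Poincar\'e lemma fails on $X$, in the analytic and in the \'etale topology. Its failure is recorded by the \emph{de Rham cohomology sheaves}
\[\sH^q_X=\Omega^{q,\mathrm{cl}}_X/\rd\Omega^{q-1}_X,\]
which are modules over $\mathfrak c_X=\sH^0_X$. Write $\Upsilon^q_X\subset\sH^q_X$ for the submodule generated by the classes $\dlog f_1\wedge\dots\wedge\dlog f_q$, where the $f_i$ are invertible functions.

In degree one, Berkovich defined a second \'etale subsheaf $\Psi_X$, made of the classes that have no residues on any curve. He asked whether $\sH^1_X=\Upsilon^1_X\oplus\Psi_X$ \cite[Remark 4.5.5]{Berk07}. For $K$ embeddable into $\bC_p$, Liu answered this by decomposing every $\sH^q_X$ according to Frobenius weights \cite[Theorem 1.1]{Liu}. He expected the same whenever the residue field $\widetilde K$ is algebraic over a finite field \cite[Remark 1.3]{Liu}. We prove this, and we also construct the decomposition when no Frobenius is available.

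\begin{theorem}\label{th:main}
Let $K$ be any non-Archimedean field of characteristic zero. For all smooth $K$-analytic spaces $X$ and all $q\geq0$, there are decompositions of $\mathfrak c_X$-modules
\[\sH^q_X=\bigoplus_{w\in\bZ}\sH^q_{X,w}\]
in the analytic and the \'etale topology. They are functorial in $X$, compatible with the wedge product, and have the following properties.
\begin{enumerate}[(i)]
\item $\sH^q_{X,w}=0$ unless $q\leq w\leq 2q$.
\item $\Upsilon^q_X\subset\sH^q_{X,2q}$.
\item $\sH^1_{X,1}=\Psi_X$ in the \'etale topology.
\item The filtration $W_w\sH^q_X=\bigoplus_{v\leq w}\sH^q_{X,v}$ is canonical: on stalks it is induced by the weight filtration of rigid cohomology, as in \eqref{eq:filtration}. It is preserved by every extension of the ground field. Given an extension $K'/K$, the decomposition over $K'$ can be chosen so that base change from $K$ preserves each summand.
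\end{enumerate}
If $\widetilde K$ is algebraic over a finite field, then moreover:
\begin{enumerate}[(i)]\setcounter{enumi}{4}
\item $\Upsilon^1_X=\sH^1_{X,2}$ in the \'etale topology, and also in the analytic topology if $K$ is algebraically closed.
\item The decomposition is the only functorial and multiplicative splitting of $W$ that satisfies (ii). It is preserved by base change between such fields.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{co:berkovich}
Suppose that $\dim X\geq1$. Then $\sH^1_X=\Upsilon^1_X\oplus\Psi_X$ in the \'etale topology if and only if $\widetilde K$ is algebraic over a finite field.
\end{corollary}

Necessity is the easy half, and is already visible for curves. For $K\subset\bC_p$ we recover Liu's decomposition, with one correction in the analytic topology (Remark \ref{re:analytic}).

The main tool is a computation of all stalks. Let $k$ be the residue field of an algebraic closure $\Ka$. For an algebraically closed field $F\supset k$, let $H^\bullet(F)$ be the colimit, over the smooth $k$-subalgebras $B\subset F$, of the rigid cohomology of $\Spec B$ with coefficients in $\Ka$.

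\begin{theorem}\label{th:stalk}
Let $\bar x$ be a geometric point over $x\in X$, and let $F$ be the residue field of the algebraic closure of $\cH(x)$. Choose units $f_1,\dots,f_t$ at $\bar x$ whose absolute values form a $\bQ$-basis of $\sqrt{|\cH(x)^*|}/\sqrt{|K^*|}$. There is a natural homomorphism of algebras $\rho\colon H^\bullet(F)\to\sH^\bullet_{X,\bar x}$, and the map
\[\bigoplus_{I\subset\{1,\dots,t\}}H^{q-|I|}(F)\to\sH^q_{X,\bar x},\qquad(\alpha_I)\mapsto\sum_I\rho(\alpha_I)\wedge\dlog f_I\]
is an isomorphism. Here $\dlog f_I=\bigwedge_{i\in I}\dlog f_i$.
\end{theorem}

In these terms, the filtration of Theorem \ref{th:main} is
\begin{equation}\label{eq:filtration}
W_w\sH^q_{X,\bar x}=\bigoplus_I\rho\bigl(W_{w-2|I|}H^{q-|I|}(F)\bigr)\wedge\dlog f_I.
\end{equation}

For general $K$, two features of Liu's theorem are lost: the equality in (v), and compatibility with all base changes at once. Corollary \ref{co:berkovich} shows that the first loss is unavoidable. So is the second.

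\begin{proposition}\label{pr:nogo}
Let $E$ be an elliptic curve over $K$ with good reduction, let $K'$ be the completed residue field of its Gauss point, and put $X=E_{K'}^\an$. Then no complement of $\Psi_X$ in $\sH^1_X$ contains $\Upsilon^1_X$ and is stable under base change along all isometric $K$-endomorphisms of $K'$.
\end{proposition}

One would like to extend (v) to all degrees. We do not settle this. The next theorem ties it to Parshin's conjecture, which predicts that $H^{r+1}(Z,\bQ(r))=0$ for $r\geq2$ and $Z$ smooth projective over $\overline{\mathbf F}_p$.

\begin{theorem}\label{th:parshin}
Suppose that $\widetilde K$ is algebraic over a finite field, and use the \'etale topology.
\begin{enumerate}
\item If $H^{r+1}(Z,\bQ(r))=0$ for all smooth projective $Z/k$ and all $2\leq r\leq q$, then $\Upsilon^q_X=\sH^q_{X,2q}$ for all $X$.
\item For $q=2$, the converse holds.
\end{enumerate}
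\end{theorem}

We comment on earlier work and on the method. The idea of defining weights through the rigid cohomology of the reduction, with weight $2$ given to $\dlog f$, is Liu's. His charts descend to finite extensions of $\bQ_p$, and his hardest step \cite[Lemma 3.11]{Liu} uses Frobenius liftings to show that weights propagate to nearby points. We obtain charts from Temkin's altered local uniformization \cite{Tem17}. We prove propagation from the compactness of a Riemann--Zariski space, in the spirit of Temkin's reduction of germs \cite{Tem00}, using only functoriality and products. Our computations on tubes follow Gro\ss e-Kl\"onne \cite{GK02}.

In characteristic zero, functorial splittings of the weight filtration go back to Deligne; see also \cite{CH20}. In characteristic $p$ we get them by specializing to finite fields, through the relative realization of Le Bras and Vezzani \cite{LBV23}. Weight filtrations on the global cohomology of rigid spaces have been constructed with motives in \cite{BGV,Cao}. Those papers do not treat the sheaves $\sH^q_X$.

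Section \ref{ss:rigid} splits the weight filtration on rigid cohomology. Section \ref{ss:stalk} proves Theorem \ref{th:stalk}, and Section \ref{ss:weight} constructs the decomposition. In Section \ref{ss:one} we study one-forms, finish the proof of Theorem \ref{th:main}, and prove Corollary \ref{co:berkovich} and Proposition \ref{pr:nogo}. Section \ref{ss:log} proves Theorem \ref{th:parshin}.

\subsection*{Conventions and Notation}
\begin{itemize}
\item Non-Archimedean fields are complete, nontrivially valued and of characteristic zero. We write $K^\circ$ for the valuation ring, and put $G=\mathrm{Gal}(\Ka/K)$. Analytic spaces are Hausdorff and strictly analytic. Smooth spaces have no boundary.
\item For a compact subset $S\subset X$, we write $H^\bullet(X,S)$ for the cohomology of the complex $\varinjlim_{U\supset S}\Omega^\bullet(U)$, where $U$ runs over open sets.
\item For a smooth affine $K^\circ$-scheme $\cY$, we write $\cY^\an$ for the analytification of its generic fiber, and $\widehat\cY_\eta\subset\cY^\an$ for the generic fiber of its completion. If the special fiber is connected, the \emph{Gauss point} is the unique point of $\widehat\cY_\eta$ reducing to the generic point.
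\item A geometric point $\bar x$ has values in the completed algebraic closure of $\cH(x)$, into which we embed $\Ka$. Finite extensions of $K$ give \'etale neighborhoods, so we make them freely when studying the stalk at $\bar x$.
\item A \emph{good pair} $(\overline Y,D)$ is a smooth projective variety with a strict normal crossing divisor. We write $D^{(i)}$ for the disjoint union of the $i$-fold intersections of components of $D$, with $D^{(0)}=\overline Y$.
\end{itemize}

\section{Weights in rigid cohomology}\label{ss:rigid}

This section takes place over the residue field. We list the facts on rigid cohomology that we need, and then split its weight filtration.

Let $Y$ be a smooth quasi-projective $k$-scheme. Choose a finite extension $K'/K$ and a model $Y'$ of $Y$ over $\widetilde{K'}$, and put $H^\bullet(Y)=H^\bullet_\rig(Y'/K')\otimes_{K'}\Ka$. This makes sense in every residue characteristic \cite{LS07}. For a unit $u$ on $Y$, let $[u]\in H^1(Y)$ be the pullback of the generator $\dlog T$ of $H^1(\Gm)$. We use the following standard properties.

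\begin{enumerate}[(R1)]
\item For $\cY$ smooth affine over $K'^\circ$, we have $H^\bullet(\cY_k)=H^\bullet(\cY^\an,\widehat\cY_\eta)\otimes_{K'}\Ka$, functorially in $\cY$.
\item $H^\bullet(Y)$ is a finite dimensional algebra whose formation commutes with extension of $K$. Each $\sigma\in G$ induces a semilinear isomorphism $H^\bullet(Y)\to H^\bullet(Y^\sigma)$.
\item For a smooth divisor $E=\{t=0\}$ in $Y$, the sequence
\[H^q(Y)\to H^q(Y\setminus E)\xrightarrow{\Res}H^{q-1}(E)\]
is exact, and $\Res([t]\gamma)=\gamma|_E$ for $\gamma\in H^{q-1}(Y)$.
\item $H^q(Y)$ has a weight filtration $W$, with $\Gr^W_w=0$ unless $q\leq w\leq2q$. It is compatible with pullbacks, products and the maps in (R2). If $Y'\to Y$ is an alteration with $Y'$ smooth, then $H^q(Y)$ is a filtered direct summand of $H^q(Y')$. If $Y=\overline Y\setminus D$ for a good pair, then $W$ is the abutment filtration of
\begin{equation}\label{eq:ss}
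E_1^{-i,j}=H^{j-2i}(D^{(i)})\Rightarrow H^{j-i}(Y).
\end{equation}
In particular, residues identify $\Gr^W_2H^1(Y)$ with the space of $\Ka$-divisors supported on $D$ whose class in $H^2(\overline Y)$ is zero.
\end{enumerate}

Since $K$ is arbitrary, we recall where these come from.

Suppose that $k$ has characteristic $p>0$. Let $\DA(S)$ be the category of \'etale motives over $S$ with rational coefficients \cite{CD19}. Let $C$ be a complete extension of $\bQ_p$, let $\Spf A^\circ$ be a smooth formal $C^\circ$-scheme with special fiber $S$, and put $A=A^\circ[1/p]$. By \cite[Theorem 3.1.10]{AGV22} and \cite[Corollary 4.39, Theorem 4.46]{LBV23} (see also \cite{EV}), there is a contravariant exact monoidal functor $\dr_A$ from the dualizable objects of $\DA(S)$ to perfect complexes of $A$-modules. Its values have projective cohomology modules. It commutes with base change along $A^\circ\to C'^\circ$ for every complete extension $C'/C$. For $A=C$ it is the Monsky--Washnitzer realization of \cite{Vez18}, which computes rigid cohomology. This gives (R1)--(R3).

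The filtration comes from the Chow weight structure \cite{Bon10,Bon11}. For each $m$ there is a triangle
\begin{equation}\label{eq:triangle}
M''\to M(Y)\to M'
\end{equation}
in $\DA(k)$, where $M'$ (resp.\ $M''$) is an iterated extension of objects $P[i]$ with $P$ a Chow motive and $i\geq-m$ (resp.\ $i<-m$). Then $W_{q+m}H^q(Y)$ is the image of $H^q(M')$; it does not depend on the triangle. Property (R4) follows from the Gysin triangles and from \cite{dJ96}.

Suppose that $k$ has characteristic zero. Choose a section $\widetilde K\to K^\circ$; it extends uniquely to $k\to\Ka$. Then the natural map $H^\bullet_\dr(Y/k)\otimes_k\Ka\to H^\bullet(Y)$ is an isomorphism, by the following argument (compare \cite{BC94,GK02}). We may write $Y=\overline Y\setminus D$ for a good pair defined over $\widetilde K$. Let $D_1,\dots,D_r$ be the components of $D$, with local equations $t_i$. For $\epsilon\in[0,1)^r$, let $P_\epsilon\subset\overline Y{}^\an_K$ be the locus where $|t_i|>\epsilon_i$ for all $i$. Then $H^\bullet_\dr(P_0)=H^\bullet_\dr(Y_K)$ by \cite{Kie67}, while rigid cohomology is $\varinjlim_\epsilon H^\bullet_\dr(P_\epsilon)$. So it suffices to see that $H^\bullet_\dr(P_\epsilon)$ does not change when one $\epsilon_i$ increases. By Mayer--Vietoris, we may intersect with the tube of $D_i$ and work Zariski locally on $D_i$. There $P_\epsilon$ is the product of a fixed space with the annulus $\epsilon_i<|t_i|<1$, and the claim follows by integrating Laurent series.

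In this case $W$ is Deligne's filtration \cite{Del71}. It does not depend on the section. Indeed, put $Y^I=\overline Y\setminus\bigcup_{i\in I}D_i$. The $m$-th step of the weight filtration on the logarithmic de Rham complex is the sum, and also the homotopy colimit, of the logarithmic complexes of the $Y^I$ with $|I|\leq m$. Hence $W_{q+m}H^q(Y)$ is the image of $H^q(\operatorname{hocolim}_{|I|\leq m}\mathrm R\Gamma_\rig(Y^I))$, which involves no choice.

\begin{definition}
A \emph{weight operator} over $K$ is a family of degree-preserving $\Ka$-linear endomorphisms $\theta_Y$ of $H^\bullet(Y)$, indexed by the smooth affine $k$-schemes $Y$, such that
\begin{enumerate}[(a)]
\item $(\theta_Y-w)W_w\subset W_{w-1}$ for all $w$;
\item the $\theta_Y$ are derivations and commute with all pullbacks;
\item the family commutes with the action of $G$.
\end{enumerate}
\end{definition}

By (a), $\theta_Y$ is diagonalizable, and its eigenspaces $H^\bullet(Y)_w$ split $W$. By (b), this grading is functorial and multiplicative. The classes $[u]$ have weight $2$, because $H^1(\Gm)=\Gr^W_2H^1(\Gm)$. The point of the definition is that all its conditions are linear in $\theta$.

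\begin{proposition}\label{pr:operator}
\leavevmode
\begin{enumerate}
\item If $\widetilde K$ is algebraic over a finite field, there is a unique weight operator over $K$. Its eigenspaces are the Frobenius weight spaces.
\item A weight operator over a non-Archimedean subfield $K_0\subset K$ extends to one over $K$.
\item Every $K$ has a weight operator.
\end{enumerate}
\end{proposition}

\begin{proof}
In case (1), each $Y$ descends to a finite field and so has a Frobenius endomorphism. By (R4) and \cite{KM74}, the eigenvalues of a suitable power of it on $\Gr^W_w$ are Weil numbers of weight $w$. So the sums of generalized eigenspaces of each weight split $W$, and they define a weight operator. It is unique, since any weight operator commutes with Frobenius. We turn to (2) and (3).

\textbf{Step 1.} We reduce to finite diagrams. Regard the $Y$ as closed subschemes of affine spaces. Then they and their morphisms form sets on which $G$ acts with finite orbits. For each orbit, the families $(\theta_Y)$ satisfying (c) form a finite dimensional $K$-vector space. Conditions (a) and (b) are inhomogeneous linear equations, each involving finitely many unknowns. For (2), we add the equations saying that $\theta$ is the given operator on the schemes that come from the residue field $k_0$ of $K_0^{\mathrm a}$.

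A linear system is solvable if its finite subsystems are. So it suffices to treat a finite $G$-stable diagram $\Delta$ of schemes and morphisms. We may drop (c), by averaging a solution over its finite $G$-orbit. Finally, it is enough to find a solution over some extension field of $\Ka$.

\textbf{Step 2.} We prove (2). Let $C_0\subset C$ be the completions of $K_0^{\mathrm a}\subset\Ka$. Choose a smooth $k_0$-subalgebra $B\subset k$ such that $\Delta$ extends to a diagram of smooth affine schemes over $S=\Spec B$. Schemes coming from $k_0$ are extended as constant families.

Suppose that the characteristic is $p$. Enlarge $B$ so that the finitely many relevant triangles \eqref{eq:triangle} extend over $S$, together with their presentations by Chow motives. This is possible by continuity of $\DA$ \cite{CD19}, and all the resulting motives are dualizable. Lift $S$ to a smooth formal $C_0^\circ$-scheme $\Spf A^\circ$. By smoothness, $B\to k$ lifts to $A^\circ\to C^\circ$. The map $A\to C$ is injective, since its reduction is.

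Applying $\dr_A$ gives finite projective $A$-modules with products, pullbacks and filtrations. In a bounded exact sequence of projective modules, all images are direct summands. So the filtrations also commute with base change. After localizing $A$, our equations become a finite linear system over $A$. Along $A\to C$ it specializes to the system for $\Delta$. At a maximal ideal of $A$ it specializes to the system for a closed fiber of the family, which the given operator solves. Choose a maximal ideal at which the matrix and the augmented matrix both have their generic rank. The two generic ranks are then equal, so the system is solvable over $C$.

In characteristic zero, choose compatible sections for $K_0$ and $K$. Enlarge $B$ so that every scheme in $\Delta$ has a relative normal crossing compactification. The same argument applies with $A=B$ and relative de Rham cohomology.

\textbf{Step 3.} We prove (3). In characteristic $p$, apply (1) and (2) to $K_0=\bQ_p$. In characteristic zero, descend $\Delta$ to a finitely generated field and embed that field into $\bC$. Deligne's bigrading $I^{a,b}$ of a mixed Hodge structure is compatible with morphisms and tensor products, and $\bigoplus_{a+b=w}I^{a,b}$ splits $W$ \cite[\S3.1]{PS08}. So multiplication by $a+b$ on $I^{a,b}$ solves the system over $\bC$. Hence the system is solvable over the finitely generated field.
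\end{proof}

Let $F\supset k$ be algebraically closed. Every point $y\in Y(F)$ gives a map $y^*\colon H^\bullet(Y)\to H^\bullet(F)$. By \cite{dJ96}, every class in $H^\bullet(F)$ comes from $\overline Y\setminus D$ for some good pair. A weight operator grades $H^\bullet(F)$, and $y^*$ respects the grading for $Y$ affine.

\begin{lemma}\label{le:valuation}
Let $V\supset k$ be a valuation ring of $F$. Then $H^\bullet(F)$ is spanned by the classes $y^*\beta\cdot[u_1]\cdots[u_m]$, where $Y$ is smooth affine, $y\in Y(V)$, $\beta\in H^\bullet(Y)$ and $u_i\in F^*$.
\end{lemma}

\begin{proof}
Take a class coming from $\overline Y\setminus D$. The corresponding $F$-point extends to a $V$-point $y$ of $\overline Y$. Its center has an affine neighborhood $Y$ with \'etale coordinates $t_1,\dots,t_n$ in which $D=\{t_1\cdots t_r=0\}$. Put $Y_r=Y\setminus\{t_1\cdots t_r=0\}$. We show by induction on $r$, for all such $(Y,y)$, that the image of $H^\bullet(Y_r)$ lies in the stated span. The case $r=0$ is clear.

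We may assume that the center lies on $E=\{t_r=0\}$, since otherwise we can remove $E$. Form $Y\times_{\bA^{n-1}}E$ using the coordinates other than $t_r$, and remove the components of $E\times_{\bA^{n-1}}E$ outside the diagonal. The result is affine and \'etale over $Y$, and its divisor $t_r=0$ is $E$. As $V$ is strictly henselian, $y$ lifts to it. So we may assume that there is a retraction $\pi\colon Y\to E$ preserving the $t_i$ for $i\neq r$.

For $\alpha\in H^\bullet(Y_r)$, put $\gamma=\pi^*\Res(\alpha)\in H^\bullet(Y_{r-1})$. By (R3), the class $\alpha-[t_r]\gamma$ extends to $Y_{r-1}$. Apply the induction hypothesis to this extension and to $\gamma$.
\end{proof}

\section{Stalks of de Rham cohomology sheaves}\label{ss:stalk}

The goal of this section is Theorem \ref{th:stalk}. We first construct $\rho$, and then produce charts on which everything can be computed.

\begin{lemma}\label{le:annulus}
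Let $S\subset X$ be compact, and let $A\subset\bA^{1,\an}$ be the closed unit disc or an annulus $\{a\leq|T|\leq b\}$ with $0<a\leq b$. Then $H^\bullet(X\times\bA^{1,\an},S\times A)$ equals $H^\bullet(X,S)$ in the first case, and $H^\bullet(X,S)\oplus H^{\bullet-1}(X,S)\wedge\dlog T$ in the second.
\end{lemma}

\begin{proof}
By compactness, the products $U\times A'$, with $U\supset S$ open and $A'\supset A$ an open disc or annulus, are cofinal among neighborhoods. Forms on $U\times A'$ are power series or Laurent series in $T$ with coefficients in $\Omega^\bullet(U)$. Termwise integration preserves convergence, because $|n|^{1/n}\to1$. It gives a homotopy between the identity and the projection onto the stated terms.
\end{proof}

Let $R=\varinjlim_{U\supset S}\cO(U)$. Let $R^\circ$ (resp.\ $R^{\circ\circ}$) consist of the germs with supremum norm $\leq1$ (resp.\ $<1$) on $S$, and put $\widetilde R=R^\circ/R^{\circ\circ}$. For $\cY$ smooth affine over $K^\circ$, a point $g\in\cY(R^\circ)$ is a morphism of germs $(X,S)\to(\cY^\an,\widehat\cY_\eta)$. The next lemma is a form of the homotopy argument of Monsky and Washnitzer \cite{MW68}; compare \cite[Lemma 2.1]{Liu}.

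\begin{lemma}\label{le:homotopy}
The map $\cY(R^\circ)\to\cY(\widetilde R)$ is surjective. The pullback
\[g^*\colon H^\bullet(\cY^\an,\widehat\cY_\eta)\to H^\bullet(X,S)\]
depends only on the image of $g$ in $\cY(\widetilde R)$.
\end{lemma}

\begin{proof}
The pair $(R^\circ,R^{\circ\circ})$ is henselian, by Gabber's criterion \cite[09XI]{SP}. Indeed, $1+R^{\circ\circ}$ consists of units. A polynomial $T^n(T-1)+a_nT^n+\dots+a_0$ with $a_i\in R^{\circ\circ}$ has a root in $1+R^{\circ\circ}$, given by a universal series in $\bZ[[a_0,\dots,a_n]]$ that converges near $S$. Points of smooth affine schemes lift along henselian pairs \cite[07M7, 09XI]{SP}, which proves surjectivity.

Let $g$ and $g'$ have the same reduction. Let $R'$ be the ring of germs along $S\times\{|T|\leq1\}$, and put $J=T(1-T)R'^{\circ\circ}$. For $a\in\cO(\cY)$, put $h(a)=(1-T)g(a)+Tg'(a)$. Then
\[h(ab)-h(a)h(b)=T(1-T)\bigl(g(a)-g'(a)\bigr)\bigl(g(b)-g'(b)\bigr)\in J,\]
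so $h$ defines a point of $\cY(R'^\circ/J)$. The pair $(R'^\circ,J)$ is henselian because $J\subset R'^{\circ\circ}$. Hence $h$ lifts to a point of $\cY(R'^\circ)$, which restricts to $g$ at $T=0$ and to $g'$ at $T=1$. Now apply Lemma \ref{le:annulus}.
\end{proof}

Let $Y$ be smooth affine over $\widetilde K$, and let $y\in Y(\widetilde R)$. Choose a smooth affine lift $\cY$ \cite[07M8]{SP} and a lift $g$ of $y$. By (R1) we get a map
\[y^*=g^*\colon H^\bullet_\rig(Y/K)\to H^\bullet(X,S).\]
It is independent of $\cY$ and natural in $Y$. Indeed, a morphism $Y_1\to Y_2$ lifts to $\cY_1\to\cY_2$ after we replace $\cY_1$ by an affine \'etale scheme over it with the same special fiber \cite[07M7]{SP}, and $y$ lifts to that scheme. The map $y^*$ is also natural in $(X,S)$ and in $K$.

For $S=\{x\}$, we have $\widetilde R=\widetilde{\cH(x)}$. Passing to the colimit over \'etale neighborhoods of $\bar x$ and smooth subalgebras of $F$, we obtain
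\[\rho\colon H^\bullet(F)\to\sH^\bullet_{X,\bar x}.\]
This homomorphism commutes with morphisms of pointed spaces, with Galois actions, and with extension of $K$. If $|u(x)|=1$, then $\rho([\tilde u])=\dlog u$. Every unit $f$ at $\bar x$ has a power of the form $cu\prod f_i^{n_i}$, with $c\in\Ka$ and $|u(x)|=1$. Hence
\begin{equation}\label{eq:dlog}
\dlog f\in\bQ\,\rho([\tilde u])+\sum_i\bQ\dlog f_i.
\end{equation}

\begin{lemma}\label{le:chart}
Let $N\subset X$ be a compact strictly analytic domain containing $x$. After a finite extension of $K$, there exist
\begin{itemize}
\item a smooth affine $K^\circ$-scheme $\cZ$ whose special fiber $Z$ is geometrically connected,
\item positive reals $r_1,\dots,r_m$ that are multiplicatively independent modulo $\sqrt{|K^*|}$,
\item an open neighborhood $U$ of $S=\widehat\cZ_\eta\times\{|T_j|=r_j\text{ for all }j\}$ in $\cZ^\an\times(\Gm^m)^\an$,
\item an \'etale morphism $\varphi\colon U\to X$ with $x\in\varphi(S)\subset N$.
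\end{itemize}
\end{lemma}

\begin{proof}
After shrinking $X$ and $N$, we have an \'etale map $e\colon X\to\bA^{n,\an}$.

\textbf{Step 1.} Temkin's theorem \cite[Theorem 3.4.1]{Tem17} says that a compact quasi-smooth strictly analytic space has, after a finite extension of the ground field, a quasi-\'etale covering with a strictly semistable formal model. So $x=\psi(y)$ for a quasi-\'etale map $\psi\colon\mathfrak Y_\eta\to N$, where $\mathfrak Y$ is affine and \'etale over
\[\mathfrak T=\Spf K^\circ\langle T_0,\dots,T_n\rangle/(T_0\cdots T_m-\varpi),\qquad\varpi\neq0.\]
If $m>0$ and $|T_m(y)|=1$, we invert $T_m$ and replace $T_0$ by $T_0T_m$, which lowers $m$. So we may assume that $m=0$, or that $|T_j(y)|<1$ for $0\leq j\leq m$.

Let $Z$ be the locus $T_0=\dots=T_m=0$ in the special fiber, or the whole special fiber if $m=0$. It is \'etale over $\bA^{n-m}$; lift it to an affine \'etale scheme $\cZ$ over $\bA^{n-m}_{K^\circ}$. Both $\mathfrak Y$ and $\widehat\cZ\times_{\widehat\bA^{n-m}}\mathfrak T$ are \'etale over $\mathfrak T$, and they agree over the closed stratum. So the tubes of $Z$ in them are isomorphic \cite[Lemma 4.4]{Berk99}. Therefore $y$ lies in a strictly affinoid domain $V\simeq\widehat\cZ_\eta\times A$, where $A\subset(\Gm^m)^\an$ is a closed polyannulus.

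\textbf{Step 2.} We make $\psi|_V$ overconvergent, by a standard approximation (compare \cite[\S3]{Vez18}). Put $P=\cZ^\an\times(\Gm^m)^\an$. Let $a_1,\dots,a_n\in\cO(V)$ be the components of $e\psi$. The $\rd a_i$ form a basis of $\Omega^1(V)$. The dual derivations $\partial_i$ are bounded and commute. Choose algebraic functions $b_i$ on $P$ that are very close to the $a_i$ on $V$. Then
\[f\mapsto\sum_\nu\frac{(b-a)^\nu\,\partial^\nu f}{\nu!}\]
is a ring endomorphism of $\cO(V)$ at distance $<1$ from the identity. It defines an automorphism $\gamma$ of $V$ with $e\psi\gamma=b|_V$.

Thus $\psi\gamma$ is a section over $V$ of the \'etale map $X\times_{\bA^{n,\an},b}P\to P$. Along the image of this section the map is a local isomorphism \cite[Theorem 3.4.1]{Berk93}, and it is injective on that compact image. So the section extends to an open neighborhood $U$ of $V$. We get $\varphi\colon U\to X$ with $e\varphi=b$ and $\varphi(V)=\psi(V)$. Since $b$ is \'etale near $V$, so is $\varphi$. Replace $y$ by $\gamma^{-1}(y)$.

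\textbf{Step 3.} Put $r_j=|T_j(y)|$, so that $y\in S\subset V$. The lattice of $\nu\in\bZ^m$ with $r^\nu\in\sqrt{|K^*|}$ is saturated. After a monomial change of coordinates, a finite extension of $K$ and a rescaling, some of the $r_j$ equal $1$ and the others are independent. Absorb the former coordinates into $\cZ$. After a further finite extension and a localization of $\cZ$, its special fiber is geometrically connected.
\end{proof}

For such a chart, Lemma \ref{le:annulus} and (R1) give
\begin{equation}\label{eq:kunneth}
H^\bullet(U,S)=H^\bullet_\rig(Z/K)\otimes\bigwedge\nolimits^\bullet(\dlog T_1,\dots,\dlog T_m).
\end{equation}

\begin{proof}[Proof of Theorem \ref{th:stalk}]
A class in the stalk is represented by a closed form on an \'etale neighborhood. Apply Lemma \ref{le:chart} to that neighborhood. By \eqref{eq:kunneth}, the class lies in the algebra generated by the image of $\rho$ and the $\dlog T_j$. Surjectivity now follows from \eqref{eq:dlog}.

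For injectivity, suppose that $\sum_I\rho(\alpha_I)\wedge\dlog f_I=0$. After replacing $X$ by an \'etale neighborhood, we may assume the following. The $\alpha_I$ come from classes $\beta_I$ represented by closed forms $\omega_I$ on a neighborhood $O$ of $\widehat\cY_\eta$, for one smooth affine $\cY$ with special fiber $Y$. The given $F$-point of $Y$ is the reduction of $g(\bar x)$ for a morphism $g\colon X\to O$. The $f_i$ are units on $X$, and $\sum_Ig^*\omega_I\wedge\dlog f_I$ is exact on $X$.

Let $N$ be the intersection of $g^{-1}(\widehat\cY_\eta)$ with a strictly affinoid neighborhood of $x$. Take a chart as in Lemma \ref{le:chart}, and pull everything back to $(U,S)$.

A function $\sum h_\nu T^\nu$ on $S$ has norm $\max\|h_\nu\|r^\nu$, and this norm is multiplicative. Since $\|h_\nu\|\in|K|$, the nonzero terms have distinct norms. It follows that $\widetilde R=\cO(Z)$. It also follows that $f_i=c_iT^{\nu_i}u_i$, with $c_i\in K^*$ and $u_i$ a unit of $R^\circ$. The vectors $\nu_i$ are linearly independent, because the numbers $|f_i(x)|=|c_i|r^{\nu_i}$ are independent modulo $\sqrt{|K^*|}$.

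The point $g\varphi\in\cY(R^\circ)$ reduces to a morphism $\tilde g\colon Z\to Y$. By Lemma \ref{le:homotopy}, our relation reads, in \eqref{eq:kunneth},
\[\sum_I\tilde g^*\beta_I\cdot\bigwedge_{i\in I}\Bigl([\tilde u_i]+\sum_j\nu_{ij}\dlog T_j\Bigr)=0.\]
Consider the terms of highest degree in the $\dlog T_j$. As the $\nu_i$ are independent, descending induction on $|I|$ gives $\tilde g^*\beta_I=0$ for all $I$. The $F$-point of $Y$ factors through $\tilde g$, because $\bar x$ lifts to $S$. Hence every $\alpha_I$ is zero.
\end{proof}

\section{Construction of the weight decomposition}\label{ss:weight}

Fix a weight operator over $K$. We use it to grade the stalks, and then show that these gradings come from subsheaves.

By Theorem \ref{th:stalk}, the algebra $\sH^\bullet_{X,\bar x}$ has a unique grading by weights in which $\rho$ is graded and each $\dlog f_i$ has weight $2$. By \eqref{eq:dlog}, every $\dlog f$ then has weight $2$. So the grading does not depend on the $f_i$. It is preserved by morphisms of pointed spaces and, by condition (c), by Galois actions. In particular, the weight of a germ does not depend on the geometric point chosen over $x$.

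\begin{proposition}\label{pr:open}
If a section $\omega$ of $\sH^q_X$ has a germ of weight $w$ at $\bar x$, then its germs have weight $w$ at all geometric points of some \'etale neighborhood of $\bar x$.
\end{proposition}

\begin{proof}
\textbf{Step 1.} Let $V\supset k$ be a valuation ring of $F$. By Theorem \ref{th:stalk} and Lemma \ref{le:valuation}, we can write
\begin{equation}\label{eq:expansion}
\omega_{\bar x}=\sum_l\rho(y^*\beta_l)\wedge\dlog h_{l,1}\wedge\dots\wedge\dlog h_{l,m_l}.
\end{equation}
Here $Y$ is smooth affine, $y\in Y(V)$, $\beta_l\in H^\bullet(Y)$, and the $h_{l,i}$ are units at $\bar x$; we take a product in order to have a single $Y$. By passing to components of weight $w$, we may assume that $\beta_l$ has weight $w-2m_l$.

The valuation rings $V'$ with $y\in Y(V')$ form an open subset of the Riemann--Zariski space of $F/k$, and this space is quasi-compact. So there are finitely many expansions \eqref{eq:expansion}, with data $(Y_j,y_j)$, such that for every $V'$ some $y_j$ is a $V'$-point.

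\textbf{Step 2.} Lift each $Y_j$ to $\cY_j$, and represent its classes $\beta_l$ by closed forms on a neighborhood $O_j$ of $\widehat\cY_{j,\eta}$. Replace $X$ by an \'etale neighborhood on which each $y_j$ lifts to a morphism $g_j\colon X\to O_j$, and on which all the expansions hold as identities of sections. Put $X_j=g_j^{-1}(\widehat\cY_{j,\eta})$.

At a geometric point $\bar x'$ of $X_j$, the germ of $g_j^*\beta_l$ is $\rho(y'^*\beta_l)$, where $y'$ is the reduction of $g_j(\bar x')$. This germ has weight $w-2m_l$. Hence $\omega$ has weight $w$ at every point of $\bigcup_jX_j$.

\textbf{Step 3.} It remains to see that $\bigcup_jX_j$ is a neighborhood of $x$. If not, there is an ultrafilter on $X$ that converges to $x$ and contains the complement of this union. Let $A\subset\cO_{X,x}$ be the ring of germs $f$ such that $|f|\leq1$ on some member of the ultrafilter.

The ring $A$ contains $K^\circ$ and all $f$ with $|f(x)|<1$, and its elements satisfy $|f(x)|\leq1$. If $|f(x)|=1$, then $f$ or $f^{-1}$ lies in $A$. So $A$ is the preimage of a valuation ring of $\widetilde{\cH(x)}$ containing $\widetilde K$. Extend that ring to a valuation ring $V'$ of $F$, and choose $j$ with $y_j\in Y_j(V')$. Then $g_j^*$ sends a finite set of generators of $\cO(\cY_j)$ into $A$. This means that $X_j$ belongs to the ultrafilter, a contradiction.
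\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}, except (iii) and (v)]
In the \'etale topology, let $\sH^q_{X,w}$ be the subsheaf of sections all of whose germs have weight $w$. By Proposition \ref{pr:open}, its stalk at $\bar x$ is the whole weight $w$ part of $\sH^q_{X,\bar x}$. So these subsheaves decompose $\sH^q_X$. Functoriality, multiplicativity and (ii) hold on stalks. Since $\mathfrak c_X$ has weight $0$, the summands are $\mathfrak c_X$-modules. Property (i) follows from (R4).

The associated filtration is \eqref{eq:filtration}, which does not involve the weight operator. By naturality of $\rho$, base change preserves this filtration. It preserves the grading when the weight operators are compatible. So (iv) follows from Proposition \ref{pr:operator}(2).

For the analytic topology, we argue as in \cite[\S4]{Liu}. Let $\nu$ be the projection from the \'etale site. The stalks of $\nu_*$ are Galois invariants of geometric stalks \cite[\S4.2]{Berk93}, so $\nu_*$ is exact on sheaves of $\bQ$-vector spaces. Hence the analytic sheaf $\sH^q_X$ is the direct image of the \'etale one, and it inherits the decomposition.

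We prove (vi). Compatibility with base change follows from parts (1) and (2) of Proposition \ref{pr:operator}. Let $\bigoplus_w\sH'_w$ be another functorial multiplicative splitting of $W$ satisfying (ii). Let $B\subset F$ be a smooth subalgebra. After a finite extension of $K$, the scheme $Y=\Spec B$ descends to a finite subfield of $\widetilde K$ and has a smooth affine lift $\cY$ over $K^\circ$. Let $\xi$ be the Gauss point of $\cY$.

The analytic stalk $\sH^q_\xi$ is the colimit of $H^q_\rig(Y'/K)$ over the dense principal opens $Y'$ of the special fiber, since their tubes intersect in $\{\xi\}$. By Lemma \ref{le:homotopy}, Frobenius lifts to an endomorphism of the germ $(\cY^\an,\xi)$, which acts on this colimit as Frobenius. Our splitting is the only splitting of $W$ that it preserves. So the two splittings agree at $\xi$.

A morphism that defines $\rho$ on $H^\bullet(Y)$ sends $x$ to $\xi$. By functoriality, $\rho(H^\bullet(F)_w)\subset\sH'_w$. By (ii), multiplicativity and Theorem \ref{th:stalk}, we get $\sH^q_{X,w}\subset\sH'_w$ for all $w$. These inclusions are then equalities.
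\end{proof}

For $K\subset\bC_p$, Liu's decomposition is also given by Frobenius weights at Gauss points \cite[Lemma 3.11]{Liu}. The last paragraph of the proof therefore shows that it agrees with ours.

\section{One-forms}\label{ss:one}

We now identify the two summands of $\sH^1_X$. Recall the sheaf $\Psi_X$ from \cite[\S\S4.3, 4.5]{Berk07}. On a curve, its stalk is zero except at points of type $2$, where it consists of the classes whose residues all vanish. In general, a section lies in $\Psi_X$ if and only if all its pullbacks to smooth curves lie in $\Psi$. In the following proof it makes no difference whether these curves are taken over finite or over arbitrary extensions of $K$.

\begin{proof}[Proof of Theorem \ref{th:main}(iii)]
Note that $\sH^1_{X,1}=W_1\sH^1_X$. On a curve, Theorem \ref{th:stalk} shows that the stalk of $\sH^1_X$ is zero at points of types $1$ and $4$, is $\Ka\dlog f_1$ at points of type $3$, and is $H^1(F)$ at points of type $2$. By (R4), $W_1H^1(F)$ consists of the classes without residues. So (iii) holds for curves. Since $W_1$ is preserved by pullback and base change, we get $\sH^1_{X,1}\subset\Psi_X$ in general.

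Conversely, let $\omega$ be a closed one-form whose germ at $\bar x$ is not in $W_1$. Take a chart as in Lemma \ref{le:chart}. By \eqref{eq:kunneth}, after shrinking $U$ we have
\[\omega=\beta+\sum_jc_j\dlog T_j+\rd h\]
on $U$, where $\beta$ comes from a neighborhood of $\widehat\cZ_\eta$. Either some $c_j$ is nonzero, or the class of $\beta$ is not in $W_1H^1(Z_k)$. Move the radii slightly into $\sqrt{|K^*|}$, extend $K$ and rescale. Then $U$ is a neighborhood of $\widehat\cY_\eta$ for $\cY=\cZ\times\Gm^m$, and the class $\alpha\in H^1(\cY_k)$ of $\omega$ is not in $W_1$.

Pull $\alpha$ back to an alteration of the form $\overline Y\setminus D$, for a good pair. By (R4), it has a nonzero residue along some component of $D$. A curve meeting this component transversally at a general point yields a smooth affine curve $C\to\cY_k$ on which $\alpha$ has a nonzero residue. After a finite extension of $K$, Lemma \ref{le:homotopy} lifts this map to a morphism of germs $(\mathcal C^\an,\widehat{\mathcal C}_\eta)\to(\cY^\an,\widehat\cY_\eta)$, where $\mathcal C$ lifts $C$. The pullback of $\omega$ is not in $\Psi$ at the Gauss point of $\mathcal C$. So $\omega$ is not in $\Psi_X$.
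\end{proof}

\begin{lemma}\label{le:picard}
Let $k=\overline{\mathbf F}_p$, and let $Z$ be smooth projective over $k$. Then the cycle class map $\operatorname{Pic}(Z)\otimes\Ka\to H^2(Z)$ is injective.
\end{lemma}

\begin{proof}
An element of the kernel has degree zero on every curve. These conditions are linear over $\bQ$, so the element is a linear combination of numerically trivial line bundles. Each such bundle has a power in $\operatorname{Pic}^0_Z(k)$, which is a torsion group.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}(v)]
By Theorem \ref{th:stalk}, it suffices to show that $H^1(F)_2$ is spanned by the classes $[u]$. Let $\alpha\in H^1(F)_2$ come from $Y=\overline Y\setminus D$, for a good pair. The residue divisor on $\overline Y$ has trivial cycle class. By Lemma \ref{le:picard}, it equals $\sum c_i\operatorname{div}(u_i)$ with $c_i\in\Ka$ and $u_i\in\cO^*(Y)$. Then $\alpha-\sum c_i[u_i]$ lies in $W_1$ and has weight $2$, so it vanishes.

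If $K$ is algebraically closed, the Galois group of $\cH(x)$ fixes the coefficients of a class $\sum c_i\dlog f_i$. Averaging replaces each $\dlog f_i$ by a rational multiple of the logarithmic differential of a norm. This gives the statement in the analytic topology.
\end{proof}

\begin{remark}\label{re:analytic}
In \cite[Theorem 1.1(ii)]{Liu}, the equality is also stated in the analytic topology for arbitrary $K\subset\bC_p$. Some hypothesis is needed there. Take $K=\bQ_3$ and the Gauss point of the affine line. The form $\rd T/(T^2+1)$ is logarithmic over $\bQ_3(\sqrt{-1})$, so it has weight $2$. Its residues at the two roots of $T^2+1$ are opposite and nonzero. But every class in the analytic stalk of $\Upsilon^1_X$ has equal residues at these two points.
\end{remark}

\begin{proof}[Proof of Corollary \ref{co:berkovich}]
Sufficiency follows from (iii) and (v). Suppose that $k$ is not algebraic over a finite field. Then some elliptic curve $E/k$ has a point $P$ of infinite order. Since $X$ is locally \'etale over an affine space, it has a point $x$ for which $F$ has transcendence degree one over $k$. Embed $k(E)$ into $F$.

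By (R4), there is a class $\alpha\in H^1(E\setminus\{0,P\})$ with residue divisor $(P)-(0)$, and we may take it of weight $2$. Suppose that $\rho(\alpha)$ lies in $\Upsilon^1_X$. By Theorem \ref{th:stalk} and \eqref{eq:dlog}, we have $\alpha=\sum c_i[u_i]$ in $H^1(F)$. On some finite cover $\pi\colon C\to E$, this gives
\[\pi^*((P)-(0))=\sum c_i\operatorname{div}(u_i).\]
Apply $\pi_*$ and a $\bQ$-linear retraction $\Ka\to\bQ$. We find that $P$ is torsion, a contradiction. So $\Upsilon^1_X\neq\sH^1_{X,2}$, and we conclude by (ii) and (iii).
\end{proof}

\begin{proof}[Proof of Proposition \ref{pr:nogo}]
Suppose that such a complement exists. Write $E$ as $y^2=4x^3-g_2x-g_3$, and put $\omega=\rd x/y$. At the Gauss point $\xi$ of $X$, the analytic stalk of $\Psi_X$ is $H^1_\dr(E_{K'})$, with basis $\omega$, $x\omega$.

For $a\in E(K')$, take a rational form with simple poles and residue divisor $(a)-(0)$. Let $\ell(a)\in K'$ be the coefficient of $x\omega$ in the $\Psi$-component of its germ at $\xi$. This does not depend on the form. The map $\ell$ is additive, by Abel's theorem and because the complement contains $\Upsilon^1_X$. By assumption, $\ell$ commutes with the isometric $K$-endomorphisms of $K'$.

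Let $P\in E(K')$ be the tautological point, and put $f=\ell(P)$. Multiplication by $2$ and translation by $a\in E(K)$ fix the Gauss point of $E$. So they induce isometric endomorphisms of $K'$, which send $P$ to $2P$ and to $P+a$. In particular, $[2]^*f=2f$. If $f\neq0$, rescale it to have absolute value one. Its reduction is a nonzero rational function $\tilde f$ on the reduced curve, with $\tilde f\circ[2]=2\tilde f$. Comparing degrees shows that $\tilde f$ is constant, and then that it is zero. So $f=0$. It follows that $\ell(P+a)=0$, and hence $\ell(a)=0$, for all $a\in E(K)$.

Now take $a=\exp_E(\lambda)$ for a small nonzero $\lambda\in K$. Let $\partial$ be the derivation dual to $\omega$, and put
\[h=\frac12\cdot\frac{y+y(a)}{x-x(a)}.\]
The form $h\omega$ has simple poles with residue divisor $(a)-(0)$. The Weierstrass addition formula gives $\partial h=x-\tau_{-a}^*x$, where $\tau$ denotes translation. Near $\xi$, Taylor's formula gives $\tau_{-a}^*x=\sum_n(-\lambda)^n\partial^nx/n!$. Hence $h=c+\lambda x+\partial h'$ near $\xi$, for a constant $c$ and an analytic function $h'$. So $\ell(a)=\lambda\neq0$, a contradiction.
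\end{proof}

\section{Logarithmic forms of higher degree}\label{ss:log}

In this last section $k=\overline{\mathbf F}_p$. We prove Theorem \ref{th:parshin} by comparing \eqref{eq:ss} with its motivic counterpart.

Let $Y=\overline Y\setminus D$ for a good pair, and fix $q\geq1$. The filtration of $M(Y)$ that gives \eqref{eq:ss} also gives a spectral sequence
\[{}'E_1^{-i,j}=H^{j-2i}(D^{(i)},\bQ(q-i))\otimes\Ka\Rightarrow H^{j-i}(Y,\bQ(q))\otimes\Ka.\]
Realization maps it to \eqref{eq:ss}. From the second page on, both sequences are functorial in $M(Y)$ \cite[\S2]{Bon10}.

The sequence \eqref{eq:ss} degenerates at $E_2$, by Frobenius weights. The terms at $(-q,2q)$ receive no differentials. So Lemma \ref{le:picard}, applied to $D^{(q-1)}$, gives
\[{}'E_2^{-q,2q}=E_2^{-q,2q}=\Gr^W_{2q}H^q(Y).\]
Under this identification, the image of $H^q(Y,\bQ(q))\otimes\Ka$ is ${}'E_\infty^{-q,2q}$. For $2\leq r\leq q$, the differential $\rd_r$ on ${}'E_r^{-q,2q}$ takes values in a subquotient of
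\begin{equation}\label{eq:obstruction}
H^{r+1}(D^{(q-r)},\bQ(r))\otimes\Ka.
\end{equation}
It vanishes for $r>q$.

\begin{proof}[Proof of Theorem \ref{th:parshin}]
Under the hypothesis of (1), the groups \eqref{eq:obstruction} vanish. Passing to the colimit over good pairs, we find that $H^q(F,\bQ(q))\otimes\Ka$ surjects onto $\Gr^W_{2q}H^q(F)$. The group $H^q(F,\bQ(q))=K^M_q(F)\otimes\bQ$ is spanned by symbols, and their classes have weight $2q$. So symbols span $H^q(F)_{2q}$. The same holds in all smaller degrees, and (1) follows from Theorem \ref{th:stalk}.

For (2), let $\overline Y$ be connected, smooth and projective, and let $z\in H^3(\overline Y,\bQ(2))$. Pullback along alterations is injective on this group, and $z$ vanishes at the generic point. So we may assume that $z$ vanishes on $Y=\overline Y\setminus D$, for a good pair. Take $q=2$. The group ${}'E_1^{-1,3}$ is a sum of copies of $k^*\otimes\Ka=0$. Hence ${}'E_2^{0,3}=H^3(\overline Y,\bQ(2))\otimes\Ka$, and $z=\rd_2(a)$ for some $a\in\Gr^W_4H^2(Y)$.

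Apply the assumed equality at the Gauss point of an affine space of dimension $\dim\overline Y$. There $F$ is isomorphic to the algebraic closure of $k(\overline Y)$, so the image of $a$ in $\Gr^W_4H^2(F)$ is a combination of symbols. Therefore there is a good pair $(\overline Y{}',D')$, with $\overline Y{}'\to\overline Y$ an alteration and $D'$ containing the preimage of $D$, such that $a$ pulls back to a combination of symbols of units on $\overline Y{}'\setminus D'$. This pullback lies in ${}'E_\infty^{-2,4}$, so $\rd_2$ kills it. By functoriality, $z$ vanishes on $\overline Y{}'$. Hence $z=0$.
\end{proof}

\end{document}
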